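\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

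\begin{document}

\title[The spectral edge of weighted recursive graphs]{The spectral edge of weighted recursive graphs with bounded random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest adjacency eigenvalues of the weighted recursive graph, together with their eigenvectors, for every out-degree and every bounded weight distribution. The random recursive tree and the uniform attachment graph are special cases. The largest eigenvalue satisfies $\lambda_1^2/\log n\to\kappa$ almost surely, where $\kappa$ solves an explicit variational problem and is strictly larger than the corresponding constant for the maximum degree. After centring, the squares of the largest eigenvalues converge to a Poisson point process. Each of their eigenvectors is exponentially localised around one vertex. We find the label and degree of this vertex and the mass it carries and, under a mild condition on the weights, prove a central limit theorem for its label. In contrast with sparse Erd\H os--R\'enyi graphs, preferential attachment graphs and uniform random trees, the edge of the spectrum is not created by the vertices of largest degree. In the random recursive tree $\kappa\approx2.052$ and the principal eigenvector peaks at a label of about $n^{0.074}$, whereas the maximum degree is about $1.443\log n$ and is attained at labels of about $n^{0.279}$.
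\end{abstract}

\maketitle

\section{Introduction}

In a weighted recursive graph (WRG), vertices arrive one at a time and carry i.i.d.\ weights. Each new vertex sends $m$ edges to earlier vertices, chosen with probability proportional to their weights. For $m=1$ the model is due to Borovkov and Vatutin~\cite{BV}. Constant weights give the random recursive tree (RRT) when $m=1$, and the uniform attachment graph, or random recursive DAG, when $m\geq2$. A basic question about such a network is which vertices are the most influential, and when they were born.

When influence is measured by degree, the answer is well understood. Devroye and Lu~\cite{DL} found the growth rate of the maximum degree for constant weights. For the RRT, Addario-Berry and Eslava~\cite{AE} obtained Poisson limits for the largest degrees, and Banerjee and Bhamidi~\cite{BB} located the vertex of maximum degree. For bounded weights with essential supremum one, Lodewijks and Ortgiese~\cite{LO} proved that the maximum degree grows like $\log_\theta n$, where $\theta=1+\E W/m$, and Eslava, Lodewijks and Ortgiese~\cite{ELO} refined this for trees. Our starting point is the work of Lodewijks~\cite{Lod}. He showed that the maximum is attained at labels $n^{\mu+o(1)}$ with $\mu=1-(\theta-1)/(\theta\log\theta)$. For $m=1$ and several classes of weights he also obtained a marked Poisson limit for degrees and labels. Engel and Lodewijks~\cite{EL} recently treated the largest degrees for constant weights and all $m$. Coll Josifov, Devroye and Lugosi~\cite{CDL} compare the degree with four other combinatorial centrality measures in the RRT.

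The other classical measure of influence is spectral. The largest eigenvalue $\lambda_1$ of the adjacency matrix is the growth rate of the number of walks, and the entries of its eigenvector are the eigenvector centralities of the vertices. In many sparse random graphs this notion reduces to the previous one: $\lambda_1$ is asymptotic to the square root of the maximum degree $\Delta$. This was proved for sparse Erd\H os--R\'enyi graphs by Krivelevich and Sudakov~\cite{KS}, for linear preferential attachment by Flaxman, Frieze and Fenner~\cite{FFF} and Bhamidi, Evans and Sen~\cite{BES}, and for uniform random trees by Addario-Berry, Lugosi and Oliveira~\cite{ALO}. Poisson statistics and localisation at the spectral edge of sparse Erd\H os--R\'enyi graphs are due to Alt, Ducatez and Knowles~\cite{ADK} and Hiesmayr and McKenzie~\cite{HM}; see Buc-d'Alch\'e and Knowles~\cite{BK} for inhomogeneous graphs. The authors of~\cite{ALO} expect localisation at the edge in many random tree models. For the RRT, the bulk of the spectrum is studied in~\cite{BES,DW}. At its edge we know of no earlier result beyond the bounds $\sqrt\Delta\leq\lambda_1\leq2\sqrt\Delta$ that hold for every tree.

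In this paper we describe the spectral edge of the WRG for all $m$ and all bounded weight distributions, and we show that the reduction to degrees fails. We prove that $\lambda_1^2/\log n$ converges almost surely to a constant $\kappa>1/\log\theta$ and that the largest eigenvalues have Poisson statistics. Each of their eigenvectors is localised around a vertex whose degree is smaller than the maximum by a constant factor. The reason for the new behaviour is that the neighbours of an old vertex have degrees of order $\log n$ themselves. Every generation of descendants then contributes to the eigenvalue at leading order, and the ages of the neighbours matter as well as their number.

\medskip
\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $t=\log n$. Probability and expectation given the weights are $\P_W$ and $\E_W$. Constants $c,C\in(0,\infty)$ may change from line to line and may depend on all fixed parameters, but not on $n$. Inequalities involving $n$ are claimed for all large $n$. A term $n^{-\omega(1)}$ is smaller in absolute value than every power of $n$. An event holds with high probability (whp) if its probability tends to one. We use $\|\cdot\|$ for the Euclidean and the operator norm, and $\Phi$ for the standard normal law. Subscripts on the functions $\Lambda$ and $I$ defined below denote partial derivatives.

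\section{Definitions and main results}\label{sec:def}

\begin{definition}[Weighted recursive graph]\label{def:wrg}
Let $m\in\N$ and let $W,W_1,W_2,\dots$ be i.i.d.\ with values in $(0,1]$ and essential supremum one. Put $S_j=W_1+\dots+W_j$. Vertex $j\geq2$ has $m$ half-edges $(j,e)$, $e\in[m]$. Given the weights, their targets $p(j,e)$ are independent, and $\P_W(p(j,e)=i)=W_i/S_{j-1}$ for $i<j$. The multigraph $\cG_n$ has vertex set $[n]$ and one edge between $j$ and $p(j,e)$ for each $2\leq j\leq n$ and $e\in[m]$.
\end{definition}

Since the weights can be rescaled, this covers all bounded positive weights. Let $A$ be the symmetric adjacency matrix of $\cG_n$, with edges counted with multiplicity. Let $\lambda_1\geq\dots\geq\lambda_n$ be its eigenvalues and $\psi_1,\dots,\psi_n$ corresponding orthonormal eigenvectors. The \emph{centre} $L_k$ of $\psi_k$ is the smallest vertex at which $|\psi_k|$ is maximal. Thus $L_1$ has the largest eigenvector centrality. We write $\deg(v)$ for the degree of $v$ in $\cG_n$ and $\Delta_n$ for the maximum degree.

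We now define the constants in our results. Put $r=m/\E W$ and $\theta=1+1/r\in(1,2]$. Let $h$ solve
\begin{equation}\label{eq:ode}
h'(a)=r\,\E\Big[\frac1{1-Wh(a)}\Big],\qquad h(0)=0,
\end{equation}
up to the finite time $a_c$ at which it reaches one. For $a\in[0,a_c)$, $w\in(0,1]$ and $\beta\geq0$, set
\[
g(a,w)=\frac1{1-wh(a)},\qquad \Lambda(a,\beta)=r\int_0^a\E\big[\e^{\beta g(b,W)}-1\big]\,\dd b,
\]
and
\[
I(a,w)=\sup_{\beta\geq0}\{\beta-w\Lambda(a,\beta)\},\qquad F(w)=\inf_{0<a<a_c}\{a+I(a,w)\}.
\]
The function $\Lambda$ is smooth, and for $a>0$ it is strictly convex and superlinear in $\beta$, with $\Lambda_\beta(a,0)=h(a)<1$. So the supremum is attained at the unique $\beta(a,w)>0$ with $w\Lambda_\beta=1$, and $I$ is smooth and positive. By Lemma~\ref{lem:var} below, the infimum defining $F(1)$ is attained at a unique point $a_*$, and $I_{aa}(a_*,1)>0$. We put $\beta_*=\beta(a_*,1)$ and
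\[
\kappa=\frac1{F(1)},\qquad \nu=1-\kappa a_*\in(0,1),\qquad d_*=\kappa\big(ra_*+\Lambda(a_*,\beta_*)\big),\qquad \sigma^2=\frac{\kappa}{I_{aa}(a_*,1)}.
\]
The same lemma shows that, for every $m$ and every law of $W$,
\begin{equation}\label{eq:strict}
d_*<\frac1{\log\theta}<\kappa.
\end{equation}

\begin{theorem}[Largest eigenvalue]\label{thm:first}
In the WRG of Definition~\ref{def:wrg}, $\lambda_1^2/\log n\to\kappa$ almost surely. Consequently, $\lambda_1/\sqrt{\Delta_n}\to\sqrt{\kappa\log\theta}>1$ almost surely.
\end{theorem}

\begin{theorem}[Localisation and location of the eigenvectors]\label{thm:loc}
In the WRG of Definition~\ref{def:wrg}, for every fixed $k\in\N$,
\[
\frac{\log L_k}{\log n}\to\nu,\qquad \frac{\deg(L_k)}{\log n}\to d_*,\qquad W_{L_k}\to1,\qquad \psi_k(L_k)^2\to\frac{\kappa\beta_*}2
\]
in probability. Moreover, there are $C<\infty$ and $\rho\in(0,1)$ such that whp $L_1,\dots,L_k$ are distinct and
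\[
\max_{u\neq L_k}|\psi_k(u)|\leq\frac C{\sqrt{\log n}},\qquad \sum_{u:\,\dist(u,L_k)\geq\ell}\psi_k(u)^2\leq C\rho^\ell\quad\text{for all integers }0\leq\ell\leq\sqrt{\log n}.
\]
\end{theorem}

To describe the fluctuations, let $b_n$ be the unique solution of
\[
n\,\E\big[\e^{-b_nF(W)}\big]=1.
\]
We always have $b_n\sim\kappa\log n$, and $b_n=\kappa\log n$ when the weights are constant. The central limit theorem for the labels, and nothing else, requires the condition
\begin{equation}\label{eq:C}
\lim_{\eps\downarrow0}\eps\log\P(W\geq1-\eps)=0. \tag{C}
\end{equation}

\begin{theorem}[Poisson statistics]\label{thm:ppp}
In the WRG of Definition~\ref{def:wrg} there is a constant $c_*\in(0,\infty)$ with the following property. Let $P_1>P_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $c_*\kappa^{-1}\e^{-y/\kappa}\,\dd y$. Then
\[
(\lambda_k^2-b_n)_{k\geq1}\overset{d}{\longrightarrow}(P_k)_{k\geq1}
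\]
in the sense of finite-dimensional distributions. In particular, $\P(\lambda_1^2\leq b_n+y)\to\exp(-c_*\e^{-y/\kappa})$. If~\eqref{eq:C} holds, then
\[
\Big(\lambda_k^2-b_n,\ \frac{\log L_k-\nu\log n}{\sigma\sqrt{\log n}}\Big)_{k\geq1}\overset{d}{\longrightarrow}(P_k,M_k)_{k\geq1},
\]
where the $M_k$ are i.i.d.\ standard normal and independent of the $P_k$.
\end{theorem}

\begin{remark}
$(i)$ By~\eqref{eq:strict} and Theorem~\ref{thm:loc}, whp the vertex of largest eigenvector centrality does not have maximum degree, and the entries of $\psi_1$ at the vertices of maximum degree tend to zero.

$(ii)$ For the RRT we have $\kappa\approx2.052$, $\nu\approx0.074$, $d_*\approx1.296$ and $\kappa\beta_*/2\approx0.222$; see Section~\ref{sec:ex}.

$(iii)$ The largest degrees converge only along subsequences, because they are integers. No subsequences are needed in Theorem~\ref{thm:ppp}.

$(iv)$ Condition~\eqref{eq:C} is implied by Condition C2 of~\cite{Lod}. It holds, for example, if $W$ has an atom at one or a beta distribution.
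\end{remark}

\textbf{Discussion, open problems and outline of the paper}\\
As in~\cite{ADK,HM}, we remove a sparse set of vertices to create a spectral gap, and then study the balls around the removed vertices. There the vertices are selected by their degrees. Here they are selected by a sum over their neighbours with coefficients $g$, and the gap comes from a quadratic form inequality built from the solution of~\eqref{eq:ode}. The local eigenvalues depend on balls of diverging radius, and we find the tail of their law up to a factor $1+o(1)$. Factorial moments then give the marked Poisson limit, as they do for degrees in~\cite{AE,ELO,Lod}.

Several questions remain. We treat a fixed number of eigenvalues, but expect localisation around single vertices whenever $\lambda^2/\log n$ stays above $1/a_c$. We do not know what the eigenvectors look like below this value. It would also be interesting to know for which unbounded weights, and for which sublinear preferential attachment rules, the relation $\lambda_1^2\sim\Delta_n$ is restored.

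Section~\ref{sec:heur} explains the variational problem and collects preliminary results. Section~\ref{sec:cand} constructs the spectral gap. In Section~\ref{sec:main} we state three intermediate results and deduce the theorems from them. The intermediate results are proved in Section~\ref{sec:inter}. Section~\ref{sec:ex} contains examples, and the Appendix analyses the variational problem.

\section{Heuristic ideas and preliminary results}\label{sec:heur}

\subsection{Heuristic ideas}
This subsection is not used in the proofs. Take $m=1$ and $x=z^2$ of order $\log n$. Let $G_v$ be $z$ times the diagonal entry at $v$ of the resolvent, at $z$, of the subtree formed by $v$ and its descendants. The usual resolvent recursion on trees reads
\[
G_v=\Big(1-\frac1x\sum_{u\text{ child of }v}G_u\Big)^{-1}.
\]
An eigenvalue above $z$ appears when the sum exceeds $x$.

Call $\log(n/v)$ the \emph{age} of $v$. If $v$ has age $ax$ and weight $w$, the ages of its children are close to a Poisson process of rate $rw$ on $[0,ax]$. The law of large numbers then suggests that $G_v\approx g(a,w)$, where $h$ solves~\eqref{eq:ode}. Typical vertices therefore create an eigenvalue above $z$ only if $x<\log n/a_c$.

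Atypical vertices do better. Suppose the children of $v$ have typical subtrees. The sum is then compound Poisson, with cumulant generating function $xw\Lambda(a,\cdot)$, so it exceeds $x$ with probability about $\e^{-xI(a,w)}$. There are about $n\e^{-ax}$ vertices of age $ax$. The expected number of successful vertices is thus about $n\E[\e^{-xF(W)}]$, which explains $b_n$, $\kappa$ and $\nu$. When $m\geq2$, each vertex has a bounded number of further neighbours, which turn out to affect $\lambda_1^2$ only at order one.

\subsection{Preliminaries}
We use one earlier result on the WRG.

\begin{theorem}[{\cite[Theorem 2.9]{LO}}]\label{thm:maxdeg}
In the WRG of Definition~\ref{def:wrg}, $\Delta_n/\log n\to1/\log\theta$ almost surely.
\end{theorem}

The result is stated in~\cite{LO} for in-degrees, which differ from degrees by at most $m$. The next lemma is proved in the Appendix.

\begin{lemma}[The variational problem]\label{lem:var}
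Let $\Psi(a)=a+I(a,1)$ for $a\in(0,a_c)$.
\begin{enumerate}
\item[(i)] We have $\Psi(0+)=\infty$. The function $\Psi$ has exactly one critical point $a_*$, and $\Psi''(a_*)>0$. Moreover, $a_*<\Psi(a_*)=1/\kappa<a_c$ and $\Lambda_a(a_*,\beta_*)=1$.
\item[(ii)] For $w$ close to one, $a+I(a,w)$ has a unique minimiser $a(w)$, which is non-degenerate and smooth in $w$. The function $F$ is non-increasing, it is smooth near one, and $F'(1)<0$.
\item[(iii)] The inequalities~\eqref{eq:strict} hold.
\end{enumerate}
\end{lemma}

\begin{lemma}[The centring]\label{lem:bn}
We have $b_n\sim\kappa t$, and the probability measures
\[
\pi_n(\dd w)=n\e^{-b_nF(w)}\,\P(W\in\dd w)
\]
converge weakly to the point mass at one. Under~\eqref{eq:C}, $b_n=\kappa t+o(\sqrt t)$ and $\pi_n((0,1-\eps/\sqrt t\,])\to0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Since $F$ is non-increasing, for $\eta\in(0,1)$,
\[
n\P(W\geq1-\eta)\e^{-b_nF(1-\eta)}\leq1\leq n\e^{-b_n/\kappa},\qquad \pi_n((0,1-\eta])\leq n\e^{-b_nF(1-\eta)}.
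\]
By Lemma~\ref{lem:var}(ii), $c\eta\leq F(1-\eta)-1/\kappa\leq C\eta$ for small $\eta$. Taking $\eta$ fixed and arbitrarily small gives the first two claims. Taking $\eta=\eps/\sqrt t$ with $\eps$ arbitrarily small gives the other two.
\end{proof}

\section{Candidate vertices and the spectral gap}\label{sec:cand}

Fix $\bar a\in(1/\kappa,a_c)$, and fix $a_0\in(0,a_*)$ with $I(a_0,1)>2/\kappa$. Put
\[
\beta_0=\beta(a_0,1),\qquad R=\lfloor\sqrt t\rfloor,\qquad J=\lceil t^9\rceil,\qquad V_n=\N\cap[n^{\nu/2},n^{(1+\nu)/2}].
\]
Note that $t^{O(R)}=n^{o(1)}$. In this section $\delta\neq0$ is a constant, possibly negative, of sufficiently small absolute value. In particular, $1/(\kappa-\delta)<\bar a$. We set
\[
x_\delta=(\kappa-\delta)t,\qquad a_j=\frac{\log(n/j)}{x_\delta},\qquad \gamma_j=g(a_j,W_j),\qquad \Sigma_v=\sum_{J<j\leq n}\sum_{e\in[m]}\gamma_j\mathbf 1_{\{p(j,e)=v\}},
\]
for $j,v\in[n]$. The $\gamma_j$ lie between $1$ and $g(\bar a,1)$. The set of \emph{candidates} is
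\[
\cC_\delta=\{v\in[n]:\Sigma_v>x_\delta\}.
\]
It increases with $\delta$. We show that the candidates are few and far apart, and that the rest of the graph has norm at most about $\sqrt{x_\delta}$.

Let $\cW_n$ be the event that
\begin{align}
\Big|\frac{S_{j-1}}{j\E W}-1\Big|&\leq j^{-1/3}&&\text{for all }J<j\leq n,\label{eq:W1}\\
\sum_{j=i+1}^n\frac{\e^{\beta\gamma_j}-\E\e^{\beta\gamma_j}}j&\leq1&&\text{for all }J\leq i\leq n\text{ and }\beta\in[0,\beta_0].\label{eq:W2}
\end{align}
A \emph{pattern} $H$ is an event that prescribes the targets of some half-edges. We write $|H|$ for their number.

\begin{lemma}\label{lem:chernoff}
We have $\P(\cW_n^c)=n^{-\omega(1)}$. On $\cW_n$, for every pattern $H$, all distinct $v_1,\dots,v_k\in[n]$ and all $\beta_1,\dots,\beta_k\in[0,\beta_0]$,
\[
\E_W\Big[\mathbf 1_H\prod_{i=1}^k\e^{\beta_i\Sigma_{v_i}}\Big]\leq C^{k+|H|}\,\P_W(H)\prod_{i=1}^k\exp\big(x_\delta W_{v_i}\Lambda(a_{v_i},\beta_i)\big).
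\]
\end{lemma}

\begin{proof}
By Hoeffding's inequality, \eqref{eq:W1} fails for a given $j$ with probability at most $2\e^{-cj^{1/3}}\leq2\e^{-ct^3}$. Similarly, a given sum in~\eqref{eq:W2} exceeds $1/2$ with probability at most $\e^{-cJ}$. These sums are $Ct$-Lipschitz in $\beta$, so a union bound over $i$, $j$ and a grid of mesh $1/n$ gives the first claim.

Each half-edge prescribed by $H$ contributes a bounded factor to the product. The other half-edges are independent, and each hits at most one $v_i$. So such a half-edge $(j,e)$ with $j>J$ contributes
\[
1+\sum_{i:v_i<j}\frac{W_{v_i}}{S_{j-1}}(\e^{\beta_i\gamma_j}-1)\leq\prod_{i:v_i<j}\exp\Big(\frac{W_{v_i}}{S_{j-1}}(\e^{\beta_i\gamma_j}-1)\Big).
\]
By~\eqref{eq:W1}, \eqref{eq:W2} and the monotonicity of $g$ in its first argument,
\[
\sum_{j>v\vee J}\frac m{S_{j-1}}(\e^{\beta\gamma_j}-1)\leq C+r\sum_{j=v+1}^n\frac{\E\e^{\beta\gamma_j}-1}j\leq C+x_\delta\Lambda(a_v,\beta).\qedhere
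\]
\end{proof}

Call a tuple of distinct vertices \emph{clean} if the balls of radius $R+1$ around them are disjoint, induce trees (so there are no multiple edges), contain no label below $n^{\nu/4}$, and have at most $n^{\nu/40}$ vertices in total.

\begin{lemma}\label{lem:clean}
We have $\P(\cC_\delta\neq\varnothing)\leq n^{\delta/\kappa+o(1)}$ and $\P(\cC_\delta\not\subseteq V_n)\leq n^{-c}$. If $k$ is fixed and $0<\delta\leq\kappa\nu/(16k)$, the expected number of $k$-tuples of distinct vertices of $\cC_\delta\cap V_n$ that are not clean is at most $n^{-c}$.
\end{lemma}

\begin{proof}
We may work on $\cW_n$. Put $q_v=\exp(-x_\delta I(a_v\vee a_0,1))$. Apply Lemma~\ref{lem:chernoff} with $\beta_i=\beta(a_{v_i}\vee a_0,1)\leq\beta_0$. Markov's inequality gives
\begin{equation}\label{eq:joint}
\P_W(H\cap\{v_1,\dots,v_k\in\cC_\delta\})\leq C^{k+|H|}\P_W(H)\prod_iq_{v_i}.
\end{equation}
Since $v=n\e^{-x_\delta a_v}$,
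\[
vq_v=n\exp\big(-x_\delta(a_v+I(a_v\vee a_0,1))\big)\leq n^{\delta/\kappa}.
\]
Hence $\sum_vq_v\leq n^{\delta/\kappa+o(1)}$. If $v\notin V_n$, then $a_v$ is bounded away from $a_*=(1-\nu)/\kappa$, uniformly for small $|\delta|$. Lemma~\ref{lem:var}(i) then gives $vq_v\leq n^{-c}$. This proves the first two claims.

Each degree is at most $m(J+1)$ plus a sum of independent indicators with total mean $O(t)$. So $\Delta_n\leq t^{10}$ except with probability $n^{-\omega(1)}$, and in that case the balls have $n^{o(1)}$ vertices. If a tuple fails to be clean for another reason, $\cG_n$ contains one of the following subgraphs with at most $2R+3$ edges:
\begin{itemize}
\item a path between two vertices of the tuple;
\item a path from some $v_i$ to a label below $n^{\nu/4}$;
\item a path from some $v_i$, possibly of length zero, with a cycle attached at its other end. A double edge counts as a cycle.
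\end{itemize}
We count these as in Bollob\'as and Riordan~\cite{BolRio}. By~\eqref{eq:W1}, $\P_W(p(j,e)=i)\leq CJ/\sqrt{ij}$ for all $i<j\leq n$. A pattern $H$ therefore has probability at most $(CJ)^{|H|}\prod_uu^{-\deg_H(u)/2}$. Summing over the label of a vertex of degree two costs at most $t+1$, and for a vertex of degree three it costs at most $C$. Summing over the end of a path of the second kind costs at most $2n^{\nu/8}$. In every case a factor $v_i^{-1/2}\leq n^{-\nu/4}$ remains. So for a given tuple, $\sum_HC^{|H|}\P_W(H)\leq t^{O(R)}n^{-\nu/8}$. By~\eqref{eq:joint}, the expected number in question is at most $n^{k\delta/\kappa-\nu/8+o(1)}\leq n^{-\nu/16+o(1)}$.
\end{proof}

Let $\cD_n=\{\Delta_n\leq2\log_\theta n,\ \Delta_J\leq2\log_\theta J\}$. By Theorem~\ref{thm:maxdeg}, almost surely $\cD_n$ holds for all large $n$. Let $A'$ be the principal submatrix of $A$ indexed by $[n]\setminus\cC_\delta$.

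\begin{proposition}[Spectral gap]\label{prop:gap}
For every $\eps\in(0,1)$, $\P(\cD_n\cap\{\|A'\|>(1+2\eps)\sqrt{x_\delta}\})\leq n^{-c}$.
\end{proposition}

\begin{proof}
We work on $\cW_n$ and begin with two probabilistic estimates.

Call $v$ \emph{atypical} if $\Sigma_v>(W_vh(a_v)+\eps)x_\delta$. We have $\Lambda(a,\beta)\leq\beta h(a)+C\beta^2$ for $a\leq\bar a$ and $\beta\leq\beta_0$. Lemma~\ref{lem:chernoff} with small $\beta_i$ therefore shows that~\eqref{eq:joint} holds for the event that $v_1,\dots,v_k$ are atypical, with each $q_{v_i}$ replaced by $n^{-c}$. The probability that a given vertex receives edges from $K$ distinct atypical vertices $j>J$ is then at most $(\sum_{j\leq n}C/j)^Kn^{-cK}$. Fix $K$ so large that this is at most $n^{-2}$. With probability at least $1-1/n$, no vertex receives edges from $K$ such vertices.

Next, let $U(v,v')$ be the number of triples $(j,e,e')$ with $J<j\leq n$, $e\neq e'$ and $p(j,e)=v\geq v'=p(j,e')$. The column sums of the matrix $U$ are at most $m\Delta_n$. The sum of row $v$ is at most $m^2$ times the number of $j>v\vee J$ that send one half-edge to $v$ and another into $[v]$. These events are independent for different $j$, and their probabilities are at most $Cv/j^2$, which sum to at most $C$. So at least $s$ of them occur with probability at most $C^s/s!$. With probability at least $1-1/n$, all row sums are therefore at most $Ct/\log t$. On $\cD_n$, the Schur test then gives $\|U\|\leq Ct/\sqrt{\log t}$.

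Assume that both estimates and $\cD_n$ hold. Put $z=\sqrt{x_\delta}$. Let $\tau_v=1/\eps$ if $v$ is atypical, and $\tau_v=\gamma_v$ otherwise. For $v\notin\cC_\delta$,
\begin{equation}\label{eq:super}
\frac1{\tau_v}+\frac1{z^2}\sum_{j>J}\sum_{e:\,p(j,e)=v}\tau_j\leq\frac1{\tau_v}+\frac{\Sigma_v}{x_\delta}+\frac{mK}{\eps x_\delta}\leq1+\eps+o(1).
\end{equation}
Indeed, $1/\tau_v=1-W_vh(a_v)$ if $v$ is typical, and $\Sigma_v\leq x_\delta$ in any case.

Since $A'$ has non-negative entries, $\|A'\|=\langle f,Af\rangle$ for a unit vector $f\geq0$ that vanishes on $\cC_\delta$. The edges of $\cG_J$ contribute at most $\Delta_J=o(z)$ to this quadratic form. For $j>J$ we use
\[
2f(j)\sum_ef(p(j,e))\leq\frac z{\tau_j}f(j)^2+\frac{\tau_j}z\sum_ef(p(j,e))^2+\frac{\tau_j}z\sum_{e\neq e'}f(p(j,e))f(p(j,e')).
\]
Sum over $j$. By~\eqref{eq:super}, the first two terms on the right contribute at most $(1+\eps+o(1))z$. The last term contributes at most $2z^{-1}\|U\|\max_j\tau_j=o(z)$.
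\end{proof}

\section{The largest eigenvalues and their eigenvectors}\label{sec:main}

From now on $\delta\in(0,\kappa\nu/32]$ is fixed and small enough for Section~\ref{sec:cand}. Put
\[
z_0=\sqrt{(\kappa-\delta/2)t},\qquad z_1=\sqrt{(\kappa-\delta/4)t},\qquad \rho=z_0/z_1<1.
\]
Let $\Omega_n$ be the event that $\cD_n$ holds, that $\cC_\delta\subseteq V_n$, that all single candidates and all pairs of candidates are clean, and that $\|A'\|\leq z_0$. By Lemma~\ref{lem:clean} and Proposition~\ref{prop:gap},
\begin{equation}\label{eq:omega}
\P(\cD_n\setminus\Omega_n)\leq n^{-c}.
\end{equation}

\subsection{Local eigenvalues and an approximating tree}
Fix a smooth non-decreasing function $\phi:[0,\infty)\to[1,\infty)$ that is eventually constant and satisfies
\[
\phi(y)=\frac1{1-y}\qquad\text{for }y\leq\max\{\rho,h(\bar a)\}.
\]
Given $x>0$ and a finite tree with root $v$, define from the leaves towards the root
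\begin{equation}\label{eq:rec}
G_u(x)=\phi\Big(\frac1x\sum_{u'\text{ offspring of }u}G_{u'}(x)\Big),\qquad \Gamma_v(x)=\sum_{u\text{ offspring of }v}G_u(x).
\end{equation}
Here the offspring of $u$ are its neighbours that are further from the root. The function $\Gamma_v$ is continuous, bounded and non-increasing. If the tree has an edge, the equation $\Gamma_v(x)=x$ therefore has a unique solution $\xi_v$, and $\xi_v>x$ if and only if $\Gamma_v(x)>x$.

Let $\cN(v)$ be the subgraph of $\cG_n$ formed by the edges with an endpoint at distance less than $R$ from $v$. We root it at $v$, and record the labels and weights of its vertices and the half-edge that forms each edge. When $\cN(v)$ is a tree, it defines $\Gamma_v$ and $\xi_v$.

We compare $\cN(v)$ with a branching process $\cT(v)$ of depth $R$, similar to the local limits of Berger, Borgs, Chayes and Saberi~\cite{BBCS}. Each of its vertices has a position $y\in(0,n]$, a label $\lceil y\rceil$, an age $\log(n/y)$, a weight and $m$ half-edges. The root has position $v$ and a weight distributed as $W$. A vertex at depth less than $R$, with position $y$ and weight $w$, independently produces offspring of two kinds.
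\begin{itemize}
\item \emph{Young offspring.} For each $e\in[m]$, take a Poisson process of positions $y'\in(y,n]$ and weights $w'$, with intensity $w(y'\E W)^{-1}\dd y'\,\P(W\in\dd w')$. Each point is an offspring, attached by its own half-edge $e$.
\item \emph{Old offspring.} Each half-edge of the vertex that is not yet in use leads to one offspring. Its position is uniform on $(0,y)$, and its weight is an independent copy of $\widehat W$, where $\P(\widehat W\in\dd w')=w'\P(W\in\dd w')/\E W$.
\end{itemize}
If the vertex has age $s$, the ages of its young offspring form a Poisson process of rate $rw$ on $[0,s]$. The age of an old offspring is $s$ plus a standard exponential variable. We write $\P_{v,w}$ for the law of $\cT(v)$ given that the root has weight $w$.

A tuple of rooted labelled graphs is \emph{admissible} if they are trees with at most $n^{\nu/40}$ vertices in total, and all their labels are distinct and at least $n^{\nu/4}$. The neighbourhoods of a clean tuple are admissible.

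\subsection{Intermediate results}
The first result is deterministic. Let $\xi_{(1)}\geq\xi_{(2)}\geq\cdots$ be the values $\xi_v$, $v\in\cC_\delta$, in decreasing order.

\begin{proposition}[Reduction to local eigenvalues]\label{prop:reduce}
On $\Omega_n$ the following hold.
\begin{enumerate}
\item[(i)] For $v\in\cC_\delta$, the function $\Gamma_v$ is smooth and convex on $[z_1^2,\infty)$. If $\xi_v>z_1^2$, then $\sqrt{\xi_v}$ is the largest eigenvalue of $\cN(v)$. Its positive unit eigenvector $\wt\psi_v$, extended by zero to $[n]$, satisfies
\begin{gather*}
\wt\psi_v(v)^{-2}=2(1-\Gamma_v'(\xi_v)),\qquad \max_{u\neq v}\wt\psi_v(u)\leq Ct^{-1/2},\\
\sum_{u:\,\dist(u,v)\geq\ell}\wt\psi_v(u)^2\leq C\rho^{2\ell}\quad(\ell\geq0),\qquad \big\|(A-\sqrt{\xi_v})\wt\psi_v\big\|\leq Ct\rho^R.
\end{gather*}
\item[(ii)] If $\xi_{(k)}>(z_1+1)^2$, then $|\lambda_k-\sqrt{\xi_{(k)}}|\leq Ct\rho^R$.
\end{enumerate}
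\end{proposition}

The events that matter to us have probability about $n^{-\nu}$. We therefore need to compare $\cN(v)$ with $\cT(v)$ up to a multiplicative error.

\begin{proposition}[Comparison with independent trees]\label{prop:compare}
Fix $k$. Uniformly over distinct $v_1,\dots,v_k\in V_n$ and measurable sets $\mathcal E$ of admissible $k$-tuples,
\[
\P\big((\cN(v_i))_{i\in[k]}\in\mathcal E\big)=\big(1+O(n^{-\nu/20})\big)\,\P\big((\cT(v_i))_{i\in[k]}\in\mathcal E\big)+n^{-\omega(1)}.
\]
Here the trees $\cT(v_i)$ are independent, and their positions are replaced by labels.
\end{proposition}

In the third result, $v\in V_n$, $w\in[1/2,1]$ and $x\in[x_\delta,2\kappa t]$. We put $a=\log(n/v)/x$ and $\beta=\beta(a,w)$. Then $a$ lies in $[(1-\nu)/(4\kappa),1/\kappa]$, a compact subset of $(0,a_c)$. For $\zeta>1/(\kappa\bar a)$ let
\[
\Theta_{a,w}(\zeta)=rw\int_0^a\E\big[g(b/\zeta,W)\e^{\beta g(b,W)}\big]\,\dd b.
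\]

\begin{proposition}[Tail of the local eigenvalue]\label{prop:tail}
The following hold uniformly in $v,w,x$ as above.
\begin{enumerate}
\item[(i)] There is a continuous positive function $c_0$ such that
\[
\P_{v,w}(\xi_v>x)=(c_0(a,w)+o(1))\,x^{-1/2}\e^{-xI(a,w)}.
\]
\item[(ii)] Fix $\eps>0$, $\delta'\in(0,\delta]$ and $\zeta>1/(\kappa\bar a)$. Under $\P_{v,w}(\,\cdot\mid\xi_v>x)$, with probability at least $1-n^{-c}$,
\[
\Big|\frac{\deg(v)}x-w\big(ra+\Lambda(a,\beta)\big)\Big|\leq\eps,\qquad \Big|\frac{\Gamma_v(\zeta x)}x-\Theta_{a,w}(\zeta)\Big|\leq\eps,
\]
and, provided $x\geq x_{\delta'}+\eps t$, the root satisfies the inequality that defines $\cC_{\delta'}$.
\item[(iii)] Take a fixed number of independent trees with distinct roots, each with a conditional law as in (ii). They form an admissible tuple with probability at least $1-n^{-c}$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of main results}

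\begin{proof}[Proof of Theorem~\ref{thm:first} subject to Propositions~\ref{prop:reduce}--\ref{prop:tail}]
For the upper bound, apply Section~\ref{sec:cand} with a small negative parameter in place of $\delta$. By Lemma~\ref{lem:clean} there are no candidates, except with probability $n^{-c}$. Proposition~\ref{prop:gap} then gives $\P(\cD_n\cap\{\lambda_1^2>(\kappa+\eps)t\})\leq n^{-c}$ for every $\eps>0$.

For the lower bound, let $N$ be the number of $v\in\cC_\delta\cap V_n$ such that $\cN(v)$ is admissible and $\xi_v>z_1^2$. Apply Propositions~\ref{prop:compare} and~\ref{prop:tail} with $x=z_1^2$, and restrict $(a,w)$ to an arbitrarily small neighbourhood of $(a_*,1)$. This gives $\E N\geq n^{\delta/(4\kappa)-o(1)}$. Pairs that are not clean contribute at most $n^{-c}$ to $\E[N(N-1)]$, by Lemma~\ref{lem:clean}. For the other pairs we use Proposition~\ref{prop:compare}, first with $k=2$ and then with $k=1$. We obtain
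\[
\E[N(N-1)]\leq(1+n^{-c})(\E N)^2+1.
\]
Chebyshev's inequality gives $\P(N=0)\leq n^{-c}$. On $\Omega_n\cap\{N>0\}$, a subgraph of $\cG_n$ has an eigenvalue above $z_1$, by Proposition~\ref{prop:reduce}(i). With~\eqref{eq:omega}, this shows that $\P(\cD_n\cap\{\lambda_1^2\leq(\kappa-\delta/4)t\})\leq n^{-c}$.

Both bounds are summable along $n=2^i$, and $\eps$ and $\delta$ can be taken arbitrarily small. So $\lambda_1^2/t\to\kappa$ almost surely along this sequence. Since $\lambda_1$ is non-decreasing in $n$, the full sequence converges. The second claim follows from Theorem~\ref{thm:maxdeg} and~\eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:loc} and~\ref{thm:ppp} subject to Propositions~\ref{prop:reduce}--\ref{prop:tail}]
Put $Z_v=(\log v-\nu t)/(\sigma\sqrt t)$. Below, $B$ and $B_i$ are intervals. If~\eqref{eq:C} fails, we take them all equal to $\R$ and ignore the marks $Z_v$.

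\emph{Step 1: the intensity.} Fix $y\in\R$ and let $x=b_n+y$. We claim that
\begin{equation}\label{eq:int}
\sum_{v\in V_n:\,Z_v\in B}\E\big[\P_{v,W}(\xi_v>x)\big]\to c_*\e^{-y/\kappa}\Phi(B),\qquad\text{where }c_*=c_0(a_*,1)\sqrt{\frac{2\pi}{I_{aa}(a_*,1)}}.
\end{equation}
The expression in Proposition~\ref{prop:tail}(i) changes by a factor $1+o(1)$ when $v$ moves by at most one. So we may replace the sum over $v$ by an integral and substitute $v=n\e^{-xa}$. The range of $a$ contains a fixed neighbourhood of $a_*$. For small $\eps>0$ and uniformly in $w\in[1-\eps,1]$, Lemma~\ref{lem:var}(ii) and Laplace's method give
\[
\sum_{v\in V_n}\P_{v,w}(\xi_v>x)\sim n\sqrt x\int c_0(a,w)\e^{-x(a+I(a,w))}\,\dd a\sim c_0(a(w),w)\sqrt{\frac{2\pi}{I_{aa}(a(w),w)}}\;n\e^{-xF(w)}.
\]
Moreover, if $v$ is sampled proportionally to the summands, then $\sqrt x(a-a(w))$ is asymptotically centred normal with variance $1/I_{aa}(a(w),w)$.

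The probability $\P_{v,w}(\xi_v>x)$ is non-decreasing in $w$. Weights below $1-\eps$ therefore contribute at most $Cn\e^{-xF(1-\eps)}=o(1)$ to~\eqref{eq:int}. On $[1-\eps,1]$ we are integrating against $\e^{-yF(w)}\pi_n(\dd w)$, so Lemma~\ref{lem:bn} proves~\eqref{eq:int} for $B=\R$. It also shows that only pairs $(a,w)$ arbitrarily close to $(a_*,1)$ contribute. Under~\eqref{eq:C}, the same lemma gives $xa(w)=\kappa a_*t+o(\sqrt t)$ in $\pi_n$-probability. Since $\log v=t-xa$, this proves~\eqref{eq:int} for all $B$.

\emph{Step 2: factorial moments.} For $\delta'\in(0,\delta]$, let $\Pi_n^{\delta'}$ be the point process with a point $(\xi_v-b_n,Z_v)$ for each $v\in\cC_{\delta'}\cap V_n$ such that $\cN(v)$ is admissible. The function $\phi$ is the same for all $\delta'$. Fix $k$ and suppose that $\delta'\leq\kappa\nu/(16k)$. We claim that the $k$-th factorial moment measure of $\Pi_n^{\delta'}$ gives the set $\prod_{i=1}^k((y_i,\infty)\times B_i)$ a mass that converges to
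\begin{equation}\label{eq:fact}
\prod_{i=1}^kc_*\e^{-y_i/\kappa}\Phi(B_i).
\end{equation}
By Lemma~\ref{lem:clean}, tuples whose neighbourhoods are not jointly admissible contribute $o(1)$. For the others, Proposition~\ref{prop:compare} replaces the neighbourhoods by independent trees. By Step~1, root weights below $1/2$ contribute $o(1)$. By Proposition~\ref{prop:tail}(ii) and (iii), dropping the requirements of candidacy and admissibility costs a factor $1+o(1)$. Each summand in~\eqref{eq:int} is $o(1)$ uniformly, so we may also drop the requirement that the roots are distinct. What remains is a product of $k$ sums as in~\eqref{eq:int}, which proves the claim.

Write $\Pi_n=\Pi_n^\delta$. It contains $\Pi_n^{\delta'}$, and by the case $k=1$ their expected numbers of points in $(y,\infty)\times\R$ have the same limit. So the two processes agree on this set whp. Now consider the counts of $\Pi_n$ in finitely many disjoint sets $(y,y']\times B$, with $y'\leq\infty$. For every $k$ they agree whp with variables whose mixed factorial moments up to order $k+1$ converge to those of independent Poisson variables, by~\eqref{eq:fact}. The counts are therefore tight, and by uniform integrability every subsequential limit has the Poisson moments up to order $k$. As $k$ is arbitrary, the counts converge to those of a Poisson process with intensity $c_*\kappa^{-1}\e^{-y/\kappa}\dd y\otimes\Phi$.

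On $\Omega_n$, every candidate contributes a point to $\Pi_n$. Let $v_{(k)}$ be the candidate with the value $\xi_{(k)}$. We have shown that
\begin{equation}\label{eq:order}
(\xi_{(k)}-b_n,Z_{v_{(k)}})_{k\geq1}\overset{d}{\longrightarrow}(P_k,M_k)_{k\geq1}.
\end{equation}

\emph{Step 3: eigenvalues and eigenvectors.} Fix $k$ and write $v=v_{(k)}$. Note that $\rho^R$ is smaller than every power of $t$. Proposition~\ref{prop:reduce}(ii) thus gives $\lambda_k^2-\xi_{(k)}\to0$ in probability, which proves the first part of Theorem~\ref{thm:ppp}. The $P_i$ are distinct. So whp all eigenvalues of $A$ other than $\lambda_k$ are at distance at least $1/t$ from $\sqrt{\xi_v}$. Expanding $\wt\psi_v$ in the eigenbasis of $A$ and using the last bound in Proposition~\ref{prop:reduce}(i), we find that whp, for a suitable sign of $\psi_k$,
\begin{equation}\label{eq:close}
\|\psi_k-\wt\psi_v\|\leq Ct^2\rho^R.
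\end{equation}

\emph{Step 4: the centre.} Fix $y$, let $x=b_n+y$ and write $\Theta=\Theta_{a_*,1}$. Fix also $\zeta$ close to one. Consider the vertices $u$ that contribute a point to $\Pi_n$ in $(y,\infty)\times\R$, and the vector
\[
\big(\log u/t,\ W_u,\ \deg(u)/t,\ \Gamma_u(\zeta x)/x\big).
\]
By Step~1 and Propositions~\ref{prop:compare} and~\ref{prop:tail}(ii), the expected number of these vertices for which the vector is further than $\eps$ from $(\nu,1,d_*,\Theta(\zeta))$ tends to zero, for every $\eps>0$. Hence, on the event $\{\xi_v>x\}$, the vector of $v$ converges to this limit in probability.

The functions $\zeta\mapsto\Gamma_v(\zeta x)/x$ are convex near one, $\Theta$ is smooth, and $\xi_v/x\to1$ in probability. It follows that $\Gamma_v'(\xi_v)\to\Theta'(1)$ in probability on the same event. By~\eqref{eq:order}, the limiting probability of this event tends to one as $y\to-\infty$. An integration by parts and the identity $\Lambda_a(a_*,\beta_*)=1$ give
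\[
-\Theta'(1)=\frac1{\beta_*}\int_0^{a_*}b\,\Lambda_{aa}(b,\beta_*)\,\dd b=\frac{a_*-\Lambda(a_*,\beta_*)}{\beta_*}=\frac1{\kappa\beta_*}-1.
\]
By Proposition~\ref{prop:reduce}(i), $\wt\psi_v(v)^2\to\kappa\beta_*/2$ in probability, while all other entries of $\wt\psi_v$ are at most $Ct^{-1/2}$. With~\eqref{eq:close}, this shows that $L_k=v$ whp. All claims of Theorem~\ref{thm:loc} now follow from Proposition~\ref{prop:reduce}(i) and~\eqref{eq:close}, and the second part of Theorem~\ref{thm:ppp} follows from~\eqref{eq:order}.
\end{proof}

\section{Proof of intermediate results}\label{sec:inter}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $\wt A$ be the adjacency matrix, on $[n]$, of the disjoint union of the trees $\cN(v)$, $v\in\cC_\delta$. Split $[n]$ into the candidates and the other vertices. Then
\[
A=\begin{pmatrix}0&E^{\mathsf T}\\E&A'\end{pmatrix},\qquad \wt A=\begin{pmatrix}0&E^{\mathsf T}\\E&\wt A'\end{pmatrix}.
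\]
We have $0\leq\wt A'\leq A'$ entrywise, so $\|\wt A'\|\leq z_0$. The columns of $E$ are indicators of disjoint sets, so $\|E\|^2\leq\Delta_n\leq Ct$. For $z\geq z_1$ define the Schur complement
\[
M(z)=z-E^{\mathsf T}(z-A')^{-1}E=z-\sum_{\ell\geq0}z^{-\ell-1}E^{\mathsf T}(A')^\ell E,
\]
and define $\wt M(z)$ in the same way from $\wt A'$. Since $z-A'$ is positive definite, the number $N(z)$ of eigenvalues of $A$ above $z$ is the number of negative eigenvalues of $M(z)$. The same holds for $\wt N(z)$, $\wt A$ and $\wt M(z)$.

(i) Let $u\neq v$ be a vertex of $\cN(v)$, and let $A_u$ be the adjacency matrix of the subtree formed by $u$ and its descendants. Put $G_u^*=z(z-A_u)^{-1}(u,u)$. Since $\|A_u\|\leq z_0$, we have $1\leq G_u^*\leq1/(1-\rho)$. The Schur complement formula gives
\[
z^{-2}\sum_{u'\text{ offspring of }u}G^*_{u'}=1-1/G_u^*\leq\rho.
\]
By induction from the leaves, $G_u^*=G_u(z^2)$. Expanding the resolvent in closed walks shows that $G_u(x)$ is a power series in $1/x$ with non-negative coefficients. So $\Gamma_v$ is smooth and convex on $[z_1^2,\infty)$.

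It also follows that $\wt M(z)$ is diagonal, with entries $z-\Gamma_v(z^2)/z$. Hence $\cN(v)$ has an eigenvalue above $z_1$ if and only if $\xi_v>z_1^2$, and in that case $z=\sqrt{\xi_v}$ is the only one. Let $E_v$ be the column of $E$ indexed by $v$. Away from $v$, the eigenvector equals $\wt\psi_v(v)(z-\wt A')^{-1}E_v$. Therefore
\[
\wt\psi_v(v)^{-2}=1+\|(z-\wt A')^{-1}E_v\|^2=\frac{\dd}{\dd z}\Big(z-\frac{\Gamma_v(z^2)}z\Big)=2(1-\Gamma_v'(\xi_v)).
\]
If $u'$ is an offspring of $u$, then $\wt\psi_v(u')=\wt\psi_v(u)G_{u'}(z^2)/z\leq Ct^{-1/2}$. In the expansion of $(z-\wt A')^{-1}E_v$, only powers of $\wt A'$ of order at least $\ell-1$ reach distance $\ell$ or more from $v$. So the restriction of $\wt\psi_v$ to those vertices has norm at most $C\rho^\ell$. Finally, $(A-z)\wt\psi_v=(A-\wt A)\wt\psi_v$ involves only the entries of $\wt\psi_v$ at distance $R$ from $v$. Its norm is at most $C\Delta_n\rho^R$.

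(ii) The entries of $E^{\mathsf T}(A')^\ell E$ count certain walks of length $\ell+2$ between candidates. If $\ell+2\leq2R$, such a walk is closed and stays in one tree $\cN(v)$. So these terms are the same in $M$ and $\wt M$, and $\|M(z)-\wt M(z)\|\leq\eps_n:=Ct\rho^R$ for $z\geq z_1$. The derivatives of $M$ and $\wt M$ in $z$ are at least the identity. Hence $M(z+\eps_n)\geq\wt M(z)$ and $\wt M(z+\eps_n)\geq M(z)$ as quadratic forms. This gives $N(z+\eps_n)\leq\wt N(z)$ and $\wt N(z+\eps_n)\leq N(z)$ for all $z\geq z_1$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Fix an admissible tuple $\mathfrak f$ of trees of depth at most $R$, rooted at $v_1,\dots,v_k$, with labels and half-edges specified. Call its vertices at depth less than $R$ interior. Write $j\to i$ for an edge between $j$ and $i<j$. We may assume that the edges use distinct half-edges of their larger endpoints, and that all half-edges of interior vertices are used. Otherwise $\mathfrak f$ occurs in neither model.

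We show that in both models, $\mathfrak f$ occurs with weights $(w_u)_{u\in\mathfrak f}$ with density
\begin{equation}\label{eq:dens}
\big(1+O(n^{-\nu/20})\big)\prod_{j\to i}\frac{w_i}{j\E W}\prod_{u\text{ interior}}\Big(\frac un\Big)^{rw_u}
\end{equation}
with respect to $\prod_u\P(W\in\dd w_u)$. In the graph we restrict to the event~\eqref{eq:W1}, whose complement accounts for the term $n^{-\omega(1)}$. Summing over $\mathfrak f$ and integrating then proves the proposition. Put $N=n^{\nu/40}$.

In the graph, $\mathfrak f$ occurs exactly when its edges are present and no other half-edge hits an interior vertex. Given all weights, this has probability
\[
\prod_{j\to i}\frac{W_i}{S_{j-1}}\prod_{(j,e)\text{ not in }\mathfrak f}\Big(1-\frac1{S_{j-1}}\sum_{u<j\text{ interior}}W_u\Big).
\]
Only $j\geq n^{\nu/4}$ matter. We take logarithms. On~\eqref{eq:W1}, replacing $S_{j-1}$ by $j\E W$ costs $O(Nn^{-\nu/12})$. Linearising the logarithms, adding the terms for the half-edges of $\mathfrak f$, and replacing $\sum_{j=u+1}^n1/j$ by $\log(n/u)$ costs $O(N^2n^{-\nu/4})$. This gives~\eqref{eq:dens}. It remains to average over the weights outside $\mathfrak f$. The weights in $\mathfrak f$ affect $S_j$ only for $j\geq n^{\nu/4}$, and then by at most $N=o(j^{2/3})$. So by Hoeffding's inequality, \eqref{eq:W1} has conditional probability $1-n^{-\omega(1)}$, whatever these weights are.

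In the branching processes, let $y_u\in(u-1,u]$ be the position of the vertex with label $u$. Since the labels are distinct, the positions are ordered as the labels are. An interior vertex $u$ contributes the Poisson factor $\exp(-rw_u\log(n/y_u))$. An edge $j\to i$ contributes $w_i/(y_j\E W)$, both when $j$ is a young offspring of $i$ and when $i$ is an old offspring of $j$. Integrating over the positions of the non-root vertices gives~\eqref{eq:dens}, with relative error $O(Nn^{-\nu/4})$.
\end{proof}

For Proposition~\ref{prop:tail} we need the cumulant generating function of $\Gamma_v(x)$ up to an additive $o(1)$. This requires solving~\eqref{eq:rec} to second order. Let $G^{(b)}$ have the law of $G_u(x)$ for a young offspring $u$ of the root of $\cT(v)$, given that $u$ has age $bx$. Put
\[
\Lambda^{(x)}(a,\beta)=r\int_0^a\E\big[\e^{\beta G^{(b)}}-1\big]\,\dd b.
\]

\begin{lemma}\label{lem:expand}
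Let $x/t$ range over a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(i)] Let $u$ be an offspring of the root, of either kind, with given age $ax$ and weight $w$. Then $\E|G_u(x)-g(a,w)|\to0$, uniformly in $a\leq\bar a$ and $w$.
\item[(ii)] There is a continuous function $D$ such that, uniformly for $a\leq1/\kappa$ and bounded $\beta$,
\[
\Lambda^{(x)}(a,\beta)=\Lambda(a,\beta)+\frac{D(a,\beta)+o(1)}x,\qquad \Lambda^{(x)}_\beta(a,\beta)=\Lambda_\beta(a,\beta)+O(1/x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a vertex at depth $R-\ell$ has height $\ell$. Let $\mu_\ell(a)$ be the mean of $G_u(x)$ for a young vertex $u$ with age $ax$, height $\ell$ and a weight distributed as $W$. Let $\mu_\infty(a)=\E g(a,W)$. For $a\leq\bar a$ we have $h(a)=r\int_0^a\mu_\infty$ and $\mu_\infty(a)=\E\phi(Wh(a))$.

Consider a vertex with age $ax\leq\bar ax$, weight $w$ and height $\ell\geq1$. Let $Y$ be the argument of $\phi$ in~\eqref{eq:rec}. The young offspring contribute a compound Poisson sum with total intensity $O(x)$ and jumps $O(1/x)$. The old offspring independently contribute $O(1/x)$. Hence
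\[
\E Y=rw\int_0^a\mu_{\ell-1}+O(1/x),\qquad \Var Y=O(1/x),\qquad \E(Y-\E Y)^4=O(x^{-2}).
\]
For every $f$ with three bounded derivatives, Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\E f(Y)=f(\E Y)+\tfrac12f''(\E Y)\Var Y+O(x^{-3/2}).
\end{equation}
Taking $f=\phi$ and averaging over $w$ yields
\[
|\mu_\ell(a)-\mu_\infty(a)|\leq C\int_0^a|\mu_{\ell-1}-\mu_\infty|+\frac Cx.
\]
By iteration, $|\mu_\ell-\mu_\infty|\leq C^{\ell+1}/\ell!+C/x$ on $[0,\bar a]$. So the functions $\eta_\ell=x(\mu_\ell-\mu_\infty)$ are uniformly bounded for $\ell\geq R/4$. For $\ell\geq R/3$ we conclude that $\E Y=wh(a)+O(1/x)$ and $\E|\phi(Y)-g(a,w)|=O(x^{-1/2})$. This proves (i), and the same statement for all vertices of height at least $R/3$.

Now let the vertex be young, with $a\leq1/\kappa$ and $\ell\geq R/2$. We apply the last statement to its offspring. Each of its $m-1$ old offspring has age $(a+o(1))x$ in probability, and so contributes $(\E g(a,\widehat W)+o(1))/x$ to $\E Y$. Also, $x\Var Y=wQ(a)+o(1)$, where $Q(a)=r\int_0^a\E[g(b,W)^2]\,\dd b$. Thus~\eqref{eq:taylor} becomes
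\begin{equation}\label{eq:second}
\begin{aligned}
x\big(\E f(Y)-f(wh(a))\big)={}&f'(wh(a))\Big(rw\int_0^a\eta_{\ell-1}+(m-1)\E g(a,\widehat W)\Big)\\
&+\tfrac12f''(wh(a))\,wQ(a)+o(1),
\end{aligned}
\end{equation}
uniformly in $a$, $w$ and $\ell$. Taking $f=\phi$ and averaging over $w$ gives
\[
\eta_\ell(a)=\alpha_1(a)\int_0^a\eta_{\ell-1}+\alpha_2(a)+o(1),
\]
where $\alpha_1$ and $\alpha_2$ are continuous and do not depend on $x$ or $\ell$. Let $\eta$ be the continuous solution of $\eta(a)=\alpha_1(a)\int_0^a\eta+\alpha_2(a)$. The same iteration as before shows that $\eta_\ell\to\eta$ uniformly on $[0,1/\kappa]$ and in $\ell\geq3R/4$.

Finally, apply~\eqref{eq:second} with $\ell=R-1$, once to $f=\e^{\beta\phi}$ and once to $f=\phi\e^{\beta\phi}$. Averaging over $w$ and integrating over the age proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
(i) We use an exponential change of measure, as in Bahadur and Ranga Rao~\cite{BR}. By compactness we may assume that $(a,w)$ converges. Write $\Gamma_v(x)=\Gamma^{\mathrm y}+\Gamma^{\mathrm o}$ for the independent contributions of the young and old offspring of the root. Define $\wt\P$ by
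\[
\frac{\dd\wt\P}{\dd\P_{v,w}}=\exp\big(\beta\Gamma^{\mathrm y}-xw\Lambda^{(x)}(a,\beta)\big).
\]
Under $\wt\P$, the young offspring $u$ of the root, marked with their subtrees, still form a Poisson process. Its intensity is multiplied by the bounded factor $\e^{\beta G_u(x)}$. With $X=\Gamma^{\mathrm y}-x$, Lemma~\ref{lem:expand}(ii) gives
\begin{equation}\label{eq:tilt}
\P_{v,w}(\xi_v>x)=\e^{-xI(a,w)+wD(a,\beta)+o(1)}\,\wt\E\big[\e^{-\beta X}\mathbf 1_{\{X>-\Gamma^{\mathrm o}\}}\big].
\end{equation}
Since $w\Lambda_\beta(a,\beta)=1$, it also gives $\wt\E X=O(1)$.

We need a local limit theorem for $X$, and follow the Fourier argument of~\cite[Chapter 10]{Bre}. Under $\wt\P$, $\Gamma^{\mathrm y}$ is compound Poisson with L\'evy measure $x\mathfrak m_x$, where $\mathfrak m_x$ is supported in $[1,\sup\phi]$. By Lemma~\ref{lem:expand}(i), $\mathfrak m_x$ converges weakly to the image $\mathfrak m$ under $g$ of the measure
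\begin{equation}\label{eq:tiltint}
rw\,\e^{\beta g(b,w')}\,\dd b\;\P(W\in\dd w')\qquad\text{on }[0,a]\times(0,1].
\end{equation}
As $g$ is strictly increasing in $b$, the measure $\mathfrak m$ has no atoms. So $s^{-2}\int(1-\cos sy)\,\mathfrak m_x(\dd y)$ converges, locally uniformly in $s\in\R$, to a continuous positive function. Hence $|\wt\E\e^{\mathrm isX}|\leq\e^{-cxs^2}$ for $s$ in any fixed bounded set. Moreover, $\wt\E\e^{\mathrm isX/\sqrt x}\to\e^{-\varsigma^2s^2/2}$, where $\varsigma^2=w\Lambda_{\beta\beta}(a,\beta)$. Fourier inversion and dominated convergence now give
\[
\sqrt{2\pi x\varsigma^2}\;\wt\E f(X)\to\int f(y)\,\dd y
\]
for every continuous integrable $f$ whose Fourier transform has compact support. The left-hand side is also bounded uniformly over the translates of $f$.

Fix a strictly positive function $f_0$ of this kind. Apply the last display to the functions $f_0(y)\e^{\mathrm isy}$ and use L\'evy's continuity theorem. This shows that the measures $\sqrt{2\pi x\varsigma^2}\,\wt\P(X\in\cdot)$ converge vaguely to Lebesgue measure. Using the translates of $f_0$, their masses on unit intervals are uniformly bounded. Since $\Gamma^{\mathrm o}$ is bounded and independent of $X$, the expectation in~\eqref{eq:tilt} is asymptotic to $\E[\e^{\beta\Gamma^{\mathrm o}}]/(\beta\sqrt{2\pi x\varsigma^2})$. Applying Lemma~\ref{lem:expand}(i) to the $m$ old offspring of the root, we obtain (i) with
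\[
c_0(a,w)=\frac{\e^{wD(a,\beta)}\,\E[\e^{\beta g(a,\widehat W)}]^m}{\beta\sqrt{2\pi w\Lambda_{\beta\beta}(a,\beta)}}.
\]

On $\{\xi_v>x\}$ we have $\dd\P_{v,w}/\dd\wt\P\leq C\e^{-xI(a,w)}$. By (i), the conditional law in (ii) therefore has density at most $C\sqrt x$ with respect to $\wt\P$. It thus suffices to prove (ii) and (iii) under $\wt\P$.

(ii) Up to bounded terms, $\deg(v)$, $\Gamma_v(\zeta x)$ and the sum $\Sigma_v$ that defines $\cC_{\delta'}$ are sums of bounded functions over a Poisson process of total intensity $O(x)$. Each deviates from its mean by a given positive multiple of $x$ with probability at most $\e^{-cx}$. By Lemma~\ref{lem:expand}(i), applied at $x$ and at $\zeta x$, the means divided by $x$ are given up to $o(1)$ by integrals against~\eqref{eq:tiltint}. For the degree the integrand is $1$, which gives $w(ra+\Lambda(a,\beta))$. For $\Gamma_v(\zeta x)$ it is $g(b/\zeta,w')$, which gives $\Theta_{a,w}(\zeta)$. For $\Sigma_v$ it is $g(bx/x_{\delta'},w')\geq g(b,w')$, which gives at least $w\Lambda_\beta(a,\beta)=1$. As $x\geq x_{\delta'}+\eps t$ in the last case, all three claims follow.

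(iii) By thinning, each tilted tree is contained in a copy of $\cT(v)$ in which the intensity of the young offspring of the root is multiplied by a constant. It suffices to treat these larger trees. Reveal the offspring of one vertex at a time. Stop as soon as a position below $n^{\nu/4}$ appears, a label is repeated, or more than $N=n^{\nu/40}$ vertices have been found.

For a vertex at position $y$, the expected sum of $(y')^{-1/2}$ over the positions $y'$ of its offspring is at most $Cy^{-1/2}$. The roots have positions at least $n^{\nu/2}$. By Markov's inequality, we stop for the first reason with probability at most $C^Rn^{-\nu/8}$.

For a vertex at position at least $n^{\nu/4}$, the expected number of offspring with a given label is at most $Cn^{-\nu/4}$. So is the expected number of pairs of offspring with equal labels. We therefore stop for the second reason with probability at most $CN^2n^{-\nu/4}$.

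Each such vertex has at most $Ct$ offspring on average, so we stop for the third reason with probability at most $(Ct)^{R+1}/N$. All three bounds are at most $n^{-c}$.
\end{proof}

\section{Explicit results for particular weight distributions}\label{sec:ex}

\begin{example}[Constant weights]
Let $W\equiv1$, so that $r=m$ and $\theta=1+1/m$. Then $a_c=1/(2m)$ and $g(a,1)=(1-2ma)^{-1/2}$. Up to scaling, this is the Stieltjes transform of the arcsine law, which also arises for iterated comb products of graphs~\cite{ABO}. Substitute $u=\sqrt{1-2ma}$. The equations $\Lambda_a=1$ and $\Lambda_\beta=1$ show that $\beta_*=u_*\log\theta$, where $u_*$ is the unique solution in $(0,1)$ of
\[
\int_{u_*}^1\theta^{u_*/u}\,\dd u=1.
\]
Integration by parts gives $\int_{u_*}^1u\e^{\beta_*/u}\,\dd u=(\e^{\beta_*}+\beta_*-\theta u_*^2)/2$. Therefore
\[
\kappa=\frac2{\theta+\beta_*-\e^{\beta_*}},\qquad \nu=1-\frac{\kappa(1-u_*^2)}{2m},\qquad d_*=\frac\kappa2\big(\e^{\beta_*}+\beta_*-\theta u_*^2\big).
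\]
Here $b_n=\kappa\log n$, so $\lambda_1^2-\kappa\log n$ converges in distribution to a Gumbel variable. For the RRT, $u_*\approx0.3125$ and $\beta_*\approx0.2166$. The two notions of the most central vertex compare as follows, with values rounded to three decimals.
\[
\begin{array}{l|c|c}
&\text{largest degree}&\text{largest eigenvector centrality}\\\hline
\log(\text{label})/\log n&0.279&0.074\\
\text{degree}/\log n&1.443&1.296\\
\text{squared entry of }\psi_1&0&0.222
\end{array}
\]
In this case $\kappa\approx2.052$, and the limit of $\lambda_1/\sqrt{\Delta_n}$ is about $1.193$.
\end{example}

\begin{example}[Atoms and beta distributions]
Suppose that $\P(W\geq1-\eps)\sim q\eps^\alpha$ as $\eps\downarrow0$, for some $q>0$ and $\alpha\geq0$. This includes the atom and beta cases of~\cite{Lod}, and~\eqref{eq:C} holds. Since $F'(1)<0$, the Abelian theorem for Laplace transforms gives $\E[\e^{-xF(W)}]\sim Cx^{-\alpha}\e^{-x/\kappa}$. Theorem~\ref{thm:ppp} therefore holds with $b_n$ replaced by $\kappa\log n-\alpha\kappa\log\log n$, after a change of the constant $c_*$.
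\end{example}

\appendix
\section{The variational problem}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
(i) We first show that $\Psi$ attains its infimum, and then that every critical point is a non-degenerate local minimum. Throughout, $u=1-h(a)$.

For every $\beta$ we have $I(a,1)\geq\beta-\Lambda(a,\beta)\to\beta$ as $a\downarrow0$. So $\Psi(0+)=\infty$. Clearly $\liminf_{a\uparrow a_c}\Psi(a)\geq a_c$. We claim that nevertheless $\Psi(a)<a_c$ for $a$ close to $a_c$. Put $\chi(y)=\E[1/(1-Wy)]$ and $Q(a)=r\int_0^a\E[g(b,W)^2]\,\dd b$. Since $\Lambda(a,\beta)\geq\beta h(a)+\beta^2Q(a)/2$, and by~\eqref{eq:ode},
\[
I(a,1)\leq\frac{u^2}{2Q(a)},\qquad a_c-a=\frac1r\int_{1-u}^1\frac{\dd y}{\chi(y)}.
\]
If $\chi(1-)<\infty$, then $a_c-a\geq cu$ while $I(a,1)=O(u^2)$. If $\chi(1-)=\infty$, we use that $\chi(y)\leq1/(1-y)$, so that $a_c-a\geq u^2/(2r)$. The derivative of $\log\chi(h(a))$ is $r\E[Wg(a,W)^2]\leq Q'(a)$. Hence $Q(a)\to\infty$ and $I(a,1)=o(u^2)$. In both cases the claim follows. So $\Psi$ attains its infimum at some $a_*\in(0,a_c)$, and $a_*<\Psi(a_*)<a_c$.

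With all derivatives of $\Lambda$ evaluated at $(a,\beta)$, where $\beta=\beta(a,1)$, we have
\[
\Psi'=1-\Lambda_a,\qquad \Psi''=\Lambda_{a\beta}^2/\Lambda_{\beta\beta}-\Lambda_{aa}.
\]
Let $a$ be a critical point. Write $g_b=g(b,W)$, $X_b=\beta g_b$ and $B=\beta/u$, so that $\beta\leq X_b\leq B$ for $b\leq a$. The equations $\Lambda_a=1$ and $\Lambda_\beta=1$ read
\begin{equation}\label{eq:crit}
\E\e^{X_a}=\theta,\qquad r\int_0^a\E\big[g_b(\e^{X_b}-1)\big]\,\dd b=u.
\end{equation}
The first gives $Bu=\beta\leq\log2$. The second gives $\beta h(a)\leq u$, that is, $B(1-u)\leq1$. Adding these yields $B<2$.

Let $K=B/(1-\e^{-B})$, so that $s\e^s\leq K(\e^s-1)$ for $s\in[0,B]$. Let $y=\E[g_a\e^{X_a}]/\E g_a\in[1,\e^B]$. Using $\partial_ag_a=rWg_a^2\,\E g_a$ and~\eqref{eq:crit}, we obtain
\begin{gather*}
\Lambda_{a\beta}=ry\,\E g_a,\qquad \Lambda_{aa}=r^2\,\E g_a\,\E\big[Wg_aX_a\e^{X_a}\big]\leq r^2(\E g_a)^2K(y-1),\\
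\Lambda_{\beta\beta}=\frac r\beta\int_0^a\E\big[g_bX_b\e^{X_b}\big]\,\dd b\leq\frac{Ku}\beta=\frac KB.
\end{gather*}
Therefore
\[
\frac{\Lambda_{aa}\Lambda_{\beta\beta}}{\Lambda_{a\beta}^2}\leq\frac B{(1-\e^{-B})^2}\cdot\frac{y-1}{y^2}.
\]
The function $(y-1)/y^2$ increases on $[1,2]$ and never exceeds $1/4$. If $B\leq\log2$, the right-hand side is thus at most $B/(\e^B-1)<1$. If $\log2\leq B\leq2$, then
\[
2(1-\e^{-B})>\frac{1+B}2\geq\sqrt B.
\]
The first inequality holds at both endpoints, and hence throughout by concavity. So the right-hand side is again less than one. We have shown that $\Psi''>0$ at every critical point. Two critical points would have a local maximum between them, so there is only one.

(ii) Since $I(a,w)\geq I(a,1)$ and $I(a_*,w)\to I(a_*,1)$ as $w\uparrow1$, part (i) shows that for $w$ close to one the infimum is determined in an arbitrarily small neighbourhood of $a_*$. There $I_{aa}>0$, so the implicit function theorem gives a unique, smooth and non-degenerate minimiser. The function $F$ is non-increasing because each $I(a,\cdot)$ is. Finally, $F'(1)=I_w(a_*,1)=-\Lambda(a_*,\beta_*)<0$.

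(iii) Let $a=(\theta-1)/\theta=1/(r\theta)$, which is less than $\log\theta$. If $a\geq a_c$, then $1/\kappa<a_c<\log\theta$. Otherwise we use that $g(b,w)>1$ for $b>0$. With $\beta=\beta(a,1)$, this gives
\[
\frac1\kappa\leq\Psi(a)<a+\beta-\frac{\e^\beta-1}\theta\leq\log\theta.
\]
For the other inequality, put $X_b=\beta_*g(b,W)$ and $T_b=\E\e^{X_b}$, so that $d_*=\kappa r\int_0^{a_*}T_b\,\dd b$. Using $\Lambda_\beta(a_*,\beta_*)=1$, $r(\theta-1)=1$ and Jensen's inequality,
\[
\frac1\kappa=r\int_0^{a_*}\big(\theta+\E[X_b\e^{X_b}]-T_b\big)\,\dd b\geq r\int_0^{a_*}\big(\theta+T_b\log T_b-T_b\big)\,\dd b.
\]
We have $\theta+T\log T-T>T\log\theta$ for $T\neq\theta$, and $T_b<\theta$ for $b<a_*$ by~\eqref{eq:crit}. Hence $d_*\log\theta<1$.
\end{proof}

\end{document}
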